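\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{[\![#1]\!]}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Every collection of knight moves is unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational Khovanov homology of a knot can be decomposed, often in many ways, into a pawn move and knight moves of various lengths. Manolescu and Marengon found a knot for which moves of length one do not suffice. Given any finite list of lengths, with repetitions allowed, we construct a knot such that every decomposition contains moves of all the listed lengths, with at least the listed multiplicities. Thus no length can be dispensed with, and there is no bound on the number of different lengths that a single knot may require. The proof uses no computer calculation.
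\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology~\cite{Kh} assigns to a knot $K\subset S^3$ a bigraded vector space $\Kh(K)=\bigoplus \Kh^{i,j}(K)$, whose graded Euler characteristic is the Jones polynomial. Here $i$ is the homological grading and $j$ is the quantum grading. We work over $\Q$ throughout, and write $\Kh(K)(t,q)=\sum \dim \Kh^{i,j}(K)\,t^iq^j$. The earliest computations~\cite{BN} showed that the terms of this polynomial tend to come in pairs. This paper is about which pairs are needed.

\subsection{Decompositions into moves}
Lee's spectral sequence~\cite{Lee} starts at $\Kh(K)$ and has differentials $d_l$ of bidegree $(1,4l)$, for $l\ge1$. It converges to two copies of $\Q$ in bidegrees $(0,s\pm1)$, where $s$ is the Rasmussen invariant~\cite{Ras}. As noted in~\cite{FGMW}, one can therefore write
\begin{equation}\label{eq:dec}
\Kh(K)(t,q)=q^s(q+q^{-1})+\sum_{l\ge1}f_{2l}(t,q)\,(1+tq^{4l}),\qquad f_{2l}\in\N[t^{\pm1},q^{\pm1}].
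\end{equation}
The first term is the \emph{pawn move}, and $t^iq^j(1+tq^{4l})$ is a \emph{knight move of length $l$}. We call any expression of the form \eqref{eq:dec} a \emph{decomposition}, whether or not it comes from the spectral sequence. Bar-Natan, Garoufalidis and Khovanov made the following prediction.

\begin{conjecture}[Knight Move Conjecture~\cite{BN}]
The Khovanov homology of every knot has a decomposition in which all knight moves have length one.
\end{conjecture}

\subsection{Longer moves}
Manolescu and Marengon~\cite{MM} disproved the conjecture. By a computer calculation, they showed that every decomposition for a certain knot with a $38$-crossing diagram contains a move of length two. They also asked whether $d_l$ can be nonzero for each $l\ge3$. Sch\"utz~\cite{Sch} later computed that a variant of their knot has $X$-torsion order $4$, so that its last nonzero differential is again $d_2$.

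A nonzero $d_l$ does not by itself force a move of length $l$. For instance, $(1+tq^{4l})(1+tq^{4l'})$ is a sum of two moves of length $l$, and also a sum of two moves of length $l'$. Such products arise in connected sums, so taking connected sums does not readily combine the lengths required by different knots. Nevertheless, any collection of lengths can be forced at once.

\begin{theorem}\label{thm:main}
For any nonnegative integers $r_1,\dots,r_m$, there is a knot $K$ such that every decomposition of $\Kh(K)$ contains at least $r_l$ moves of length exactly $l$, simultaneously for all $l=1,\dots,m$.
\end{theorem}

Hence the conjecture remains false if we allow every length but one. It also remains false if we let each knot choose its own lengths, subject only to a bound on how many different ones it uses. Applied to Lee's own decomposition, the theorem gives a knot with $\operatorname{rank} d_l\ge r_l$ for all $l\le m$, which in particular answers the question in~\cite{MM}.

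We describe the knots in Section~\ref{sec:knots}. The remaining sections analyze their Khovanov homology in the top two homological degrees.

\section{The counterexamples}\label{sec:knots}

Let $\sigma_x$ be the positive crossing between the strands $x$ and $x+1$ of a braid, and let $e_x$ be the cup-cap tangle on those strands. We call $x$ their \emph{position}. For $p\ge3$, let $G_p$ be the $(p,p)$-tangle obtained from the $2p$-strand tangle
\[
\Delta^2\,e_p\,\sigma_{p+1}\cdots\sigma_{2p-1}
\]
by closing the last $p$ strands on the right. Here $\Delta^2$ is the positive full twist. The tangle $G_p$ has no closed components and induces the trivial permutation. We orient it upwards at its endpoints, so that $p$ strands run through the twist in each direction. (Kegel~\cite{Keg} has used related links, made of a full twist and two Coxeter braids, to produce torsion in integral Khovanov homology.)

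Fix positive integers $n_1,\dots,n_g$, with $g\ge2$ and with sum $n$. Set
\[
u_\gamma=4(n_{\gamma+1}+\dots+n_g),\qquad v_\gamma=4(n_1+\dots+n_{\gamma-1}),\qquad B_\gamma=\{-u_\gamma,\dots,v_\gamma\}.
\]
These intervals all contain $0$, and for $\alpha<\omega$ we have
\begin{equation}\label{eq:sizes}
|B_\gamma|=4(n-n_\gamma)+1,\qquad |B_\alpha\cup B_\omega|=4(n+n_{\alpha+1}+\dots+n_{\omega-1})+1 .
\end{equation}
Take upward strands numbered $-u_1,\dots,v_g$, and let $T_\gamma$ be a copy of $G_{|B_\gamma|}$ placed on the strands in $B_\gamma$. Define $K$ to be the closure of
\[
\beta_-\,\beta_L\,T_1\cdots T_g\,\beta_R,\qquad\text{where}\quad
\beta_-=\prod_{x\text{ odd}}\sigma_x^{-1},\quad
\beta_L=\prod_{x<0\text{ even}}\sigma_x,\quad
\beta_R=\prod_{x\ge0\text{ even}}\sigma_x .
\]
Each position occurs once in $\beta_-\beta_L\beta_R$. This braid therefore closes to the unknot, and $K$ is a knot.

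\begin{theorem}\label{thm:K}
Let $j_0=2g+4n-1$, and let $\mu_l$ be the number of indices $\gamma$ with $n_\gamma=l$. Then:
\begin{enumerate}
\item $\Kh^{i,j}(K)=0$ for $i>g+2$;
\item $\dim\Kh^{g+2,\,j_0}(K)\ge g-1$;
\item $\dim\Kh^{g+1,\,j_0-4l}(K)\le\mu_l$ for every $l\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:K}]
We may assume that $m\ge2$. Choose the $n_\gamma$ so that $\mu_l=r_l+1$ for $l\le m$. In any decomposition, by (1), each generator in bidegree $(g+2,j_0)$ is paired with one in some bidegree $(g+1,j_0-4l)$. By (2) this gives at least $g-1$ moves, and by (3) at most $\mu_l$ of them have length $l$. Since $\sum_l\mu_l=g$, at least $\mu_l-1$ of them have length $l$.
\end{proof}

\section{Adding a full twist}\label{sec:twist}

We write $t^aq^bC$ for the complex $C$ with its bidegrees raised by $(a,b)$, and $[C\to tC']$ for the total complex of a chain map. Put $\delta=j-2i$. We say that a complex \emph{lies in degrees $\le h$}, or \emph{has $\delta\ge c$}, if this is true of its homology; the first phrase refers to the homological grading. A complex is \emph{built from} some pieces if it is obtained from them by finitely many extensions and quasi-isomorphisms. In each bidegree, its homology is then no larger than the sum of the homologies of the pieces. Finally, $\br{D}$ is Bar-Natan's complex~\cite{BN2} of an oriented diagram $D$. We use dotted cobordisms, with two dots equal to zero.

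\subsection{Diagrams in the annulus}
Fix a planar annulus and a radial segment in it, the \emph{seam}. Let $\mathcal B$ be Bar-Natan's category of crossingless diagrams in the annulus. Let $F$ be Khovanov's TQFT, which assigns $A=\Q[X]/(X^2)$ to each circle. On $F(S)$ we have the operator $z=\sum_x(-1)^xX_x$, where $X_x$ is the dot at the $x$-th point of $S$ on the seam. A trivial circle contributes $0$ to this sum, and an essential circle contributes $\pm X$. Cobordism maps commute with $z$, since Morse moves can be made away from the seam.

Let $V_N=\Q[z]/(z^{N+1})$, graded in quantum degrees $N,N-2,\dots,-N$, and set $V_N=0$ for $N<0$. This is the irreducible representation of $\mathfrak{sl}_2$ with $z$ as the lowering operator, so tensor products obey the Clebsch--Gordan rule. The functor $F$ takes an essential circle to $V_1$, and concentric unions to tensor products. (The sign of $z$ on a factor can be changed by a natural isomorphism, and we ignore it.)

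The next lemma follows from work of Russell~\cite{Rus}; see also~\cite{HRW}.

\begin{lemma}\label{lem:ff}
If $S$ and $S'$ have an even number of essential circles in total, then $F$ induces an isomorphism $\Hom_{\mathcal B}(S,S')\to\Hom_{\Q[z]}(F(S),F(S'))$.
\end{lemma}

\begin{proof}
By delooping trivial circles and bending cobordisms, we may assume that $S$ is empty and that $S'$ consists of $2p$ essential circles. Russell identifies the source with the homology of the $(p,p)$ Springer variety, which has dimension $\binom{2p}{p}$. The target is $\ker z\subset V_1^{\otimes 2p}$, and has the same dimension.

There are $\binom{2p}{p}$ ways to join some of $2p$ points on a line by disjoint arcs above it, leaving no unmatched point under an arc. For each, multiply together $X_x+X_{x'}$ over the arcs $xx'$ and $X_x$ over the unmatched points. These products have distinct leading monomials. Each one is in the image: join the unmatched points in consecutive pairs by dotted arcs, and take the product with $S^1$. Hence the map is onto.
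\end{proof}

Consequently, on diagrams of a given parity, any graded linear functor from $\mathcal B$ to vector spaces can be regarded as a functor on direct sums of shifts of the modules $V_N$ of that parity.

Let $C_N$ be the complex of $\Q[z]$-modules associated to the annular closure of $\sigma_1\cdots\sigma_{N-1}$. The following is a version of a computation by Grigsby, Licata and Wehrli~\cite{GLW}; compare~\cite{GW}.

\begin{lemma}\label{lem:cox}
For $N\ge1$ there is a homotopy equivalence of complexes of $\Q[z]$-modules
\[
C_N\simeq q^{N-1}\,[\,V_N\twoheadrightarrow tq^2V_{N-2}\,].
\]
\end{lemma}

\begin{proof}
This is clear for $N=1$. For $N\ge3$, resolving the last crossing and removing a positive kink gives $C_N\simeq[\,q\,C_{N-1}\otimes V_1\to tq^2C_{N-2}\,]$. So, by induction, $q^{1-N}C_N$ is equivalent to a complex of the form
\[
V_N\oplus V_{N-2}\longrightarrow V_{N-2}\oplus q^2V_{N-2}\oplus q^2V_{N-4}\longrightarrow q^2V_{N-4}.
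\]
For $N=2$ it has this form by definition. The diagram represents the unknot, so the homology is two-dimensional, in bidegrees $(0,-N)$ and $(0,2-N)$.

There is no nonzero degree-preserving module map $V_k\to V_{k-2}$. In quantum degree $2-N$ the first two terms have dimensions $2$ and $1$, so the component $V_{N-2}\to V_{N-2}$ is nonzero. It is thus an isomorphism, and we cancel it. The last differential is onto, so the component $q^2V_{N-4}\to q^2V_{N-4}$ is now an isomorphism, and we cancel it too. The remaining map is onto, since there is no homology in degree $1$.
\end{proof}

\subsection{The twisting functor}
For an annular diagram $D$, let $D^+$ be the link diagram obtained by inserting a positive full twist at the seam. We orient a crossingless diagram as the boundary of the black regions in the checkerboard coloring whose outer region is white.

The next lemma is a case of~\cite[Theorem B]{HRW}. We recall the construction in order to specify the signs, which are fixed as in~\cite{GLW,Sano}.

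\begin{lemma}\label{lem:E}
There are graded linear functors $E^r$ on $\mathcal B$ with $E^r(S)=\Kh^{r,*}(S^+)$, which assign the usual maps to Morse moves and dots away from the seam.
\end{lemma}

\begin{proof}
Embedding the annulus in $\mathbb R^3$ with a full twist turns cobordisms in $\mathcal B$ into oriented link cobordisms. For the Frobenius algebra $\Q[T,X]/(X^2-T)$, the induced maps are isotopy invariants up to homotopy and sign~\cite{BN2}. At $T=1$, each elementary cobordism has a nonzero matrix coefficient between the Lee generators of the given orientations~\cite{Ras}. Choose its sign so that this coefficient is positive, and do the same for dots. The coefficient is then positive for every cobordism without closed components. Thus the movie moves hold exactly, and dots slide freely.

We may take the Lee generators to have the label $X+1$ on all arcs outside the twist. Then the usual Morse and dot maps there already have positive coefficients. Bar-Natan's relations are local, so they can be checked away from the seam, where they hold. Now set $T=0$.
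\end{proof}

Put $E=\bigoplus_r t^rE^r$. If $D$ has crossings, the Khovanov complex of $D^+$ is a double complex. Taking homology first along the crossings of the twist gives $E\br{D}$, up to a shift. There is no shift if half of the strands at the seam run each way. If all $N$ strands run the same way, the shift is $(tq^3)^{\lfloor N^2/2\rfloor}$, because the twist has $\lfloor N^2/2\rfloor$ negative crossings when the orientations alternate.

Let $W_N=q^NV_N$, so that $\ker z\subset W_N$ is in degree $0$. Let $S_k$ be the functor that takes $W_k$ to $\Q$ in degree $0$, and every other $W_N$ to zero. The induction below follows those of Sto\v{s}i\'c~\cite{Sto2} and Ren~\cite{Ren} for torus links. The description of $E^0$ is closely related to~\cite{Roz,MN}.

\begin{proposition}\label{prop:E}
On modules of even parity, $E^r=0$ for $r>0$, and $E^0\cong\ker z$. For $r<0$, the functor $t^rE^r$ is built from functors $t^aq^b\ker z$ with $a\le-2$, and functors $t^aq^bS_k$ with $k\ge0$ even and
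\begin{equation}\label{eq:ab}
a\le\min(-1,-k),\qquad b-2a\ge k-2,\qquad\text{and } b-2a\ge k\text{ if }a=-k .
\end{equation}
\end{proposition}

\begin{proof}
For $N\ge2$ of either parity, let $\iota\colon W_{N-2}\to W_N$ be the inclusion. Let $H_N$ be the homology of $[\,t^{-1}E(W_{N-2})\xrightarrow{\iota}E(W_N)\,]$. By the dual of Lemma~\ref{lem:cox}, the closure of $\sigma_1^{-1}\cdots\sigma_{N-1}^{-1}$ has complex $q^{1-2N}[\,t^{-1}W_{N-2}\xrightarrow{\iota}W_N\,]$. Adding a full twist turns it into the torus knot $T(N,N-1)$. The second page of the spectral sequence of the double complex occupies two adjacent columns, so
\[
\Kh(T(N,N-1))\cong (tq^3)^{\lfloor N^2/2\rfloor}q^{1-2N}H_N .
\]
The same knot is $T(N-1,N)$, which is obtained by adding a full twist to $\sigma_1\cdots\sigma_{N-2}$. Put $\nu=2\lfloor N/2\rfloor$. By Lemma~\ref{lem:cox}, in each bidegree $H_N$ is no larger than
\begin{equation}\label{eq:HN}
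t^{-\nu}q^{2N-2-3\nu}E(W_{N-1})\ \oplus\ t^{1-\nu}q^{2N+2-3\nu}E(W_{N-3}).
\end{equation}
These two shifts lower the homological degree. They raise $\delta$ by $2N-2-\nu\ge0$ and by $2N-\nu$, respectively. We have $E(W_0)=\Q$ and $E(W_1)=\Q\oplus q^2\Q$. By induction, every $E(W_N)$ lies in degrees $\le0$ and has $\delta\ge0$. For even $N\geq 2$, \eqref{eq:HN} now shows:
\begin{itemize}
\item[$(*)$] $H_N$ lies in degrees $\le\min(-2,1-N)$ and has $\delta\ge N-2$, with $\delta\ge N$ in degree $1-N$.
\end{itemize}
In particular $E^0(\iota)$ is an isomorphism. Hence so is the natural map $\ker z=\Hom(W_0,-)\to E^0$ determined by $1\in E^0(W_0)$.

Now fix $r<0$. Every homogeneous map between the modules $W_N$ has degree $\le0$, and those of degree $0$ are the multiples of inclusions. So the parts of the spaces $E^r(W_N)$ in quantum degrees $\le b$ form a subfunctor. The successive quotients are determined by the sequences
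\[
0=E^{r,b}(W_0)\xrightarrow{\iota}E^{r,b}(W_2)\xrightarrow{\iota}E^{r,b}(W_4)\xrightarrow{\iota}\cdots .
\]
By $(*)$, $E^r(\iota)$ is an isomorphism for large $N$. Thus the sequences split into finitely many intervals in all, each consisting of copies of $\Q$ joined by isomorphisms.

A finite interval that ends at $W_{N-2}$ is built from the $t^rq^bS_k$ with $k\le N-2$, and it gives a class in $H_N^{r-1,b}$. An infinite interval that starts at $W_N$ is a subfunctor of $q^b\ker z$ whose quotient is a finite interval. So it is built from $t^rq^b\ker z$ and the $t^{r+1}q^bS_k$ with $k\le N-2$. It gives a class in $H_N^{r,b}$, whence $r\le-2$. In both cases, a piece $t^aq^bS_k$ comes with a nonzero class in $H_N^{a-1,b}$ for some even $N\ge k+2$, and \eqref{eq:ab} follows from $(*)$.
\end{proof}

\section{The complex of the tangle $G_p$}\label{sec:G}

\subsection{Modules}
By a \emph{module} on $p$ strands we now mean a graded linear functor from Bar-Natan's category of crossingless $(p,p)$-tangles to finite-dimensional graded vector spaces. Equivalently, it is a module over Khovanov's arc algebra~\cite{Kh2}. Write $\widehat d$ for the annular closure of a tangle $d$, and $|\widehat d|$ for its number of circles. A crossingless tangle $d'$ gives the module $d\mapsto F(\widehat{d'd})$. This module is representable, so by Yoneda's lemma sums of shifted tangles are identified with projective modules. We denote the identity tangle by $\one$.

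Every bounded complex of modules $M$ has a resolution by a bounded above complex of tangles. In this way $M$ can be inserted in a box in a diagram, and insertion respects extensions and quasi-isomorphisms. If the rest of a closed diagram has complex $T$, the result is quasi-isomorphic to $M(T)$. If $M$ lies in degrees $\le m$ and $T$ lies in degrees $\le h-m$, then $M(T)$ lies in degrees $\le h$. In this situation, let $M'\to M$ be a map, with $M'$ also in degrees $\le m$. Applying the same bound to its cone gives:
\begin{itemize}
\item[(S1)] If the map is onto on $H^m$, then $M'(T)\to M(T)$ is onto on $H^h$.
\item[(S2)] If it is bijective on $H^m$, and $M$ has no other homology, then $M'(T)\to M(T)$ is bijective on $H^h$ and onto on $H^{h-1}$.
\end{itemize}

Let $y$ be the shift $t^2q^2$, which lowers $\delta$ by $2$. We use the normalized letters
\[
\bar e_x=t^{-1}q^{-1}e_x,\qquad \sigma_x^-=q\br{\sigma_x^{-1}}=[\,\bar e_x\to\one\,],\qquad \sigma_x^+=q^{-1}\br{\sigma_x}=[\,\one\to y\,\bar e_x\,].
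\]
Let $J\subset\one$ be the sum of the images of the saddles $q^{-1}e_x\to\one$, and put $Z=\one/J$. Then $Z=H^0(\beta)$ for every word $\beta$ in the $\sigma_x^-$ that uses all positions. (It is also the top homology of the categorified Jones--Wenzl projector~\cite{CK}.) We call a crossingless tangle \emph{loopless} if it has no closed components.

\begin{lemma}\label{lem:Z}
\textup{(a)} The space $Z(\one)=A^{\otimes p}/(X_x+X_{x+1})_x$ is two-dimensional, in quantum degrees $p-2$ and $p$. For loopless $d\ne\one$ we have $Z(d)=0$. Moreover, $\sigma_x^+Z\simeq Z\simeq Z\sigma_x^+$.

\textup{(b)} There is a bounded complex $\widetilde J$, whose terms are sums of nonempty words in the $\bar e_x$, with top homology $H^{-1}(\widetilde J)=J$.
\end{lemma}

\begin{proof}
(a) The value on $\one$ is immediate. If $d$ has a turnback at position $x$, then the saddle $F(\widehat{e_xd})\to F(\widehat d)$ is a merge, so it is onto. It follows that $e_xZ$ and $Ze_x$ are acyclic, which gives the last claim.

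(b) Write $\Delta^{-2}$ as a word $\beta$ in the $\sigma_x^-$, and let $\widetilde J$ be the part of its complex in negative degrees. We must show that $H^{-1}(\beta)=0$. For each $x$, the braid $\Delta^{-2}$ equals a negative word ending in $\sigma_x^{-2}$. If $d$ has a turnback at $x$, removing two kinks shows that $\beta(d)$ lies in degrees $\le-2$.

For $d=\one$ we use an argument of Sto\v{s}i\'c~\cite{Sto1}. If two crossings at the same position are both resolved to $e_x$, then the two maps out of this resolution are merges, and hence are onto. So every cycle of degree $-1$ is homologous to one that involves just one chosen crossing at each position. Such a cycle lies in the subcomplex given by a braid closing to the unknot, so it is a boundary.
\end{proof}

We say that a complex of modules $M$ has \emph{defect $\le c$} if $M(d)$ has $\delta\ge|\widehat d|-c$ for every loopless $d$. For example, $yZ$ has defect $\le4$. The next lemma is a variant of the spanning tree bound on Khovanov homology~\cite{ChK,Weh}.

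\begin{lemma}\label{lem:defect}
Let $M$ have defect $\le c$, and place it on an interval $B$ among $N$ strands. Call a position \emph{outer} if its two strands are not both in $B$. Let $\beta$ be a word in the letters $\sigma_x^-$ and $\bar e_x$ that uses every outer position. Then the closure of $M\beta$ has $\delta\ge N-c$.
\end{lemma}

\begin{proof}
We use induction on the number of crossings. If a crossing is not at an outer position, or shares its position with another letter, then both of its resolutions satisfy the hypothesis. Otherwise, take a crossing farthest from $B$ on its side. Its saddle splits off a closed circle. By delooping and cancelling, we can replace $\sigma_x^-$ with $tq^2\bar e_x$, and the shift $tq^2$ preserves $\delta$.

So suppose that $\beta$ consists of $m$ letters $\bar e_x$. Put $\one$ in the box. Let $c_1$ be the number of circles in the closure that meet the box, and let $c_0$ be the number that do not. Then the closure of $M\beta$ has $\delta\ge m+c_1-c_0-c$. For a subword with one letter at each outer position and no other letters, we have $m=N-|B|$, $c_1=|B|$ and $c_0=0$. Each further letter is a saddle, and changes $c_1-c_0$ by $\pm1$. Therefore $m+c_1-c_0\ge N$.
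\end{proof}

\subsection{The main term and the error terms}

\begin{proposition}\label{prop:G}
Up to quasi-isomorphism there is an extension $\Phi\to\br{G_p}\to\Gamma$, with
\[
\Gamma=[\,\one\xrightarrow{\ \lambda\ }tq^2\one\longrightarrow yZ\,]\simeq[\,\one\longrightarrow tq^2J\,].
\]
Here $\lambda$ is a linear combination of the $X_x+X_{x+1}$, and the map to $Z$ is the projection. The complex $\Phi$ is built from shifts $t^aq^b\Gamma$ with $a\le-2$, and from \emph{error terms} $R$ with the following properties.
\begin{enumerate}
\item[(i)] $R$ lies in degrees $\le0$ and has defect $\le4$.
\item[(ii)] Let $e'$ and $e''$ be words with $m$ letters $\bar e_x$ in total, on pairwise disjoint pairs of strands. Then $y^me'Re''$ lies in degrees $\le1$. If it has homology in degree $1$, then $R$ has defect $\le6-2m$.
\item[(iii)] Let $\beta$ be a product of letters $\sigma_x^+$ on pairwise disjoint pairs of strands, not involving the last strand. Then $R(\beta)$ has $\delta\ge p-4$.
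\end{enumerate}
\end{proposition}

\begin{proof}
The closure of $G_pd$ is $D(d)^+$, where $D(d)$ is the annular closure of $e_p\sigma_{p+1}\cdots\sigma_{2p-1}d$, with $d$ on the first $p$ strands. Put $C(d)=F\br{D(d)}$, counting the $p-1$ crossings as positive. This complex of $\Q[z]$-modules is functorial in $d$. Truncating the double complex along the crossings of the twist shows that $\br{G_p}$ is built from the complexes of modules $t^rE^r(C(-))$ with $r\le0$, and that it maps to the one with $r=0$. We call the latter $\Gamma$, so that $\Gamma(d)$ is the kernel of $z$ on $C(d)$. By Proposition~\ref{prop:E}, $\Phi$ has the stated form, where $R=t^aq^bS_k(C(-))$ and \eqref{eq:ab} holds.

Let $d$ be loopless, and suppose that $\widehat d$ has $\varepsilon$ essential circles and $\tau$ trivial ones. Counting points on the seam gives $\varepsilon+2\tau\le p$. Also, $\varepsilon\le p-2$ unless $d=\one$. The diagram $D(d)$ is a band sum of one circle of $\widehat d$ with the closure of $\sigma_{p+1}\cdots\sigma_{2p-1}$. If this circle is essential, the band creates a positive kink. According to whether the circle is essential or trivial, we obtain
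\begin{equation}\label{eq:Cd}
C(d)\simeq A^{\otimes\tau}\otimes V_1^{\otimes(\varepsilon-1)}\otimes C_{p-1}\qquad\text{or}\qquad C(d)\simeq A^{\otimes(\tau-1)}\otimes V_1^{\otimes\varepsilon}\otimes C_p,
\end{equation}
where $z$ acts as zero on $A$. By Lemma~\ref{lem:cox}, $\Gamma$ lies in degrees $\le1$.

\smallskip
\emph{The main term.} Let $Q(d)=C(d)/zC(d)$. Then $\Gamma\simeq[\,C\xrightarrow{z}tq^2C\to yQ\,]$. Without its twist, $G_p$ is isotopic to the trivial tangle. Hence $C\simeq\one$ as a complex of modules, and $z$ becomes a linear combination $\lambda$ of dots.

For any $\Q[z]$-module $U$, Lemma~\ref{lem:cox} shows that the cokernel of $z$ on $U\otimes C_N$ is equivalent to $U/z^{N+1}U\to U/z^{N-1}U$. Its homology is $z^{N-1}U/z^{N+1}U$, in homological degree $0$. By \eqref{eq:Cd}, $Q$ is therefore quasi-isomorphic to a module $Z'$, which is two-dimensional on $\one$ and zero on all other loopless tangles.

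The map $\one\to Z'$ is onto, because $H^2(\Gamma)=0$. It kills $J$, because $Z'(e_x)=0$. Comparing dimensions gives $Z'\cong Z$. Finally, $\lambda$ maps to zero in $Z(\one)$, so it is a combination of the $X_x+X_{x+1}$.

\smallskip
\emph{The error terms.} By \eqref{eq:Cd} and Lemma~\ref{lem:cox}, $C(d)$ is equivalent to a complex whose summands $t^iq^jV_{k'}$ satisfy
\[
i\le1,\qquad j-2i\ge p-2-\tau\ge|\widehat d|-2,\qquad k'\ge p-2-\varepsilon .
\]
Since $S_k(V_k)=q^{-k}\Q$, the complex $R$ lies in degrees $\le a+1$ and has defect $\le2+k-(b-2a)$. By \eqref{eq:ab}, this proves (i), and it shows that $R$ has defect $\le2$ when $a=-k$.

Furthermore, $R(d)$ is acyclic unless $\varepsilon\ge p-2-k$. In (ii), the closure of $e''de'$ has at most $p-2m$ essential circles, whatever $d$ is. So $y^me'Re''$ is acyclic unless $m\le1+k/2$, in which case it lies in degrees $\le a+1+m\le1$. If $m\le1$, the claim about the defect follows from (i). If $m\ge2$, then $a+1+m=1$ forces $m=k=2$ and $a=-2$, so $R$ has defect $\le2$.

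In (iii), $C(\beta)$ is equivalent to a tensor product of $C_{p-1}$ with copies of $q^{-1}C_2$ and $V_1$. By Lemma~\ref{lem:cox}, all summands can be taken to have $j-2i=p-2$. So $R(\beta)$ has $\delta\ge p-2-k+(b-2a)\ge p-4$.
\end{proof}

\section{The top two homological degrees}\label{sec:top}

Let $\langle M_1,\dots,M_g\rangle$ be the complex obtained from the diagram of $K$ by inserting $M_\gamma$ in place of $T_\gamma$. We call it a \emph{block} on the interval $[\alpha,\omega]$ if:
\begin{itemize}
\item $M_\gamma=\one$ for $\gamma\notin[\alpha,\omega]$;
\item each of the \emph{ends} $M_\alpha$, $M_\omega$ is $yZ$ or an error term;
\item each $M_\gamma$ with $\alpha<\gamma<\omega$ is $\one$, $tq^2J$ or an error term.
\end{itemize}
Let $w=\omega-\alpha+1$ be the \emph{width} of the block, and let $\rho$ be the number of error terms in it.

\begin{lemma}\label{lem:block}
\textup{(a)} A block of width $1$ lies in degrees $\le2-\rho$. If $\rho=0$, then $H^2$ has dimension two, with $\delta=4(n-n_\alpha)-3$ and $\delta=4(n-n_\alpha)-1$.

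\textup{(b)} A block of width $w\ge2$ lies in degrees $\le w+2-\rho$. If $w=2$ and $\rho=0$, then $H^4$ has dimension two, with $\delta=4n-5$ and $\delta=4n-3$.

\textup{(c)} For $w\ge2$, the homology in degrees $\ge w+1$ has $\delta\ge4n-5$.
\end{lemma}

\begin{proof}
Remove the strands outside $B_\alpha\cup B_\omega$ by Reidemeister I moves, leaving $N$ strands. The word $\beta_-\beta_L\beta_R$ still has equally many positive and negative crossings, so we may write it in the normalized letters. Now $\beta_L$ is adjacent to $M_\alpha$ and involves only strands of $B_\alpha$. The same holds for $\beta_R$ and $M_\omega$.

An end $yZ$ lies in degree $2$, and it absorbs the adjacent positive crossings by Lemma~\ref{lem:Z}. An end which is an error term, taken together with the adjacent positive crossings, lies in degrees $\le1$ by (ii). A middle entry lies in degrees $\le1$, and in degrees $\le0$ if it is an error term. The braid $\beta_-$ lies in degrees $\le0$. Adding up, we get the degree bounds in (a) and (b). If $\rho=0$ and $w\le2$, the top homology is $y^wA^{\otimes N}/(X_x+X_{x+1})_x$, with $\delta=N-2-2w$ and $\delta=N-2w$. By \eqref{eq:sizes}, this completes (a) and (b).

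For (c) we may assume that $\rho\le1$. By \eqref{eq:sizes}, we have $N\ge4n+1+4(w-2)$. We keep one entry: the error term if there is one, and $M_\alpha$ otherwise. In the other entries, replace $t^{-1}J$ by $\widetilde J$, and replace $Z$ by the product of the $\sigma_x^-$ over all positions in its box. By (S2), the new homology surjects onto the old in degrees $\ge w+1$. Each of the $w-1$ other entries is now $\one$, or is built from words in the $\sigma_x^-$ and $\bar e_x$ shifted by $y$. The replaced ends use every position that is outer for the entry we kept. There are three cases.

\smallskip
\emph{Neither end is an error term.} All positive crossings have been absorbed, and the entry we kept has defect $\le4$. By Lemma~\ref{lem:defect},
\[
\delta\ge N-4-2(w-1)\ge4n-9+2w\ge4n-5 .
\]

\emph{One end is an error term $R$, and $w\ge3$.} Resolve the positive crossings adjacent to $R$. By (ii), a resolution with $m$ letters $y\bar e_x$ can contribute in degree $w+1$ only if $R$ has defect $\le6-2m$. By Lemma~\ref{lem:defect},
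\[
\delta\ge N-(6-2m)-2m-2(w-1)\ge4n-11+2w\ge4n-5 .
\]

\emph{One end is an error term $R$, and $w=2$.} Only the top degree $3$ is at issue. Let $R$ occupy $p$ strands, and let $\beta$ be whichever of $\beta_L$, $\beta_R$ is adjacent to it. Since the $v_\gamma$ are even and nonnegative, $\beta$ does not involve the last strand of $R$. By (S1), we may replace $\beta_-$ by $\one$, and $Z$ by the product of the $\sigma_x^-$ over the outer positions only. After $N-p$ Reidemeister I moves, we are left with $y\,q^{N-p}R(\beta)$. By (iii), this has $\delta\ge N-6=4n-5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The diagonal $\delta=4n-5$ passes through $(g+2,j_0)$ and $(g+1,j_0-2)$. In particular, classes with $\delta\ge4n-5$ play no role in (3).

We begin with $Y=\langle\Gamma,\dots,\Gamma\rangle$. The complex $\Gamma$ has the subcomplex $yZ$, with quotient $I=[\,\one\xrightarrow{\lambda}tq^2\one\,]$. Resolving $\Gamma$ as a mapping cone, we can view $Y$ as a cube whose vertices record the entries in which $yZ$ is chosen. Let $Y_w$ be the subcomplex in which these entries span an interval of width at least $w$. Thus $Y=Y_0\supset Y_1\supset\cdots$.

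The quotient $Y_0/Y_1=\langle I,\dots,I\rangle$ lies in degrees $\le g$, since $\langle\one,\dots,\one\rangle$ is the complex of an unknot. For $w\ge1$, the quotient $Y_w/Y_{w+1}$ is the direct sum, over the intervals of width $w$, of the complexes
\begin{equation}\label{eq:piece}
\langle I,\dots,I,\ yZ,\Gamma,\dots,\Gamma,yZ,\ I,\dots,I\rangle,
\end{equation}
with a single $yZ$ when $w=1$. Each of these is built from blocks shifted by $(tq^2)^m$ with $m\le g-w$, and such shifts preserve $\delta$. Lemma~\ref{lem:block} gives the following.
\begin{itemize}
\item $Y/Y_2$ lies in degrees $\le g+1$. In degree $g+1$ it has at most two generators for each $\gamma$, in the quantum degrees $j_0-4n_\gamma$ and $j_0-4n_\gamma+2$.
\item For $w\ge2$, $Y_w$ lies in degrees $\le g+2$, and it has $\delta\ge4n-5$ in degree $g+1$.
\end{itemize}
Hence (1) and (3) hold for $Y$.

Next take $w=2$ in \eqref{eq:piece}. The homology in degree $g+2$ is $H^4$ of the block, divided by the images of the operators $\lambda$ of the entries $I$, and shifted by $(tq^2)^{g-2}$. We claim that these operators vanish on the homology of the block. Indeed, the signed dots $(-1)^xX_x$ slide through crossings up to homotopy, and all signed dots at the endpoints of a box $Z$ act in the same way. Since $\beta_-\beta_L\beta_R$ closes to a knot, all signed dots agree on homology. So each $X_x+X_{x+1}$ acts as zero, as claimed.

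There are $g-1$ intervals of width $2$, so $H^{g+2,j_0}(Y_2/Y_3)$ has dimension $g-1$. The space $H^{g+2,j_0}(Y_2)$ surjects onto it, because $H^{g+3}(Y_3)=0$. It also injects into $H^{g+2,j_0}(Y)$, because $H^{g+1,j_0}(Y/Y_2)=0$. Hence (2) holds for $Y$.

It remains to compare $Y$ with the Khovanov complex of $K$. By Proposition~\ref{prop:G}, the latter is an extension of $Y$ by a complex $Y'$. This $Y'$ is built from complexes $\langle M_1,\dots,M_g\rangle$ whose entries are $\Gamma$, error terms, or $t^aq^b\Gamma$ with $a\le-2$, and are not all equal to $\Gamma$.

Suppose first that no shifted $\Gamma$ occurs, so that some entry is an error term. Working inwards from the left, split each $\Gamma$ into $\one$, $tq^2\one$ and $yZ$, and stop at the first $yZ$ or error term. Do the same from the right. Split each remaining $\Gamma$ into $\one$ and $tq^2J$. This builds the complex from blocks with $\rho\ge1$, shifted by $(tq^2)^m$ with $m\le g-w$. By Lemma~\ref{lem:block}, it lies in degrees $\le g+1$ and has $\delta\ge4n-5$ in degree $g+1$.

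If a shifted $\Gamma$ does occur, then the complex is $Y$, or one of those just considered, moved down by at least two homological degrees. So it lies in degrees $\le g$.

Thus $Y'$ lies in degrees $\le g+1$ and has $\delta\ge4n-5$ in degree $g+1$. The long exact sequence now carries (1), (2) and (3) from $Y$ to $K$.
\end{proof}

\begin{remark}
The intervals $B_\gamma$ are modelled on the ideal in two variables $\xi,\eta$ generated by the monomials $\xi^{u_\gamma}\eta^{v_\gamma}$. The cube $Y$ imitates the Taylor resolution of this ideal. The minimal resolution keeps only the $g-1$ syzygies between neighboring generators. We arranged for these to have a common degree, while leaving the degrees of the generators free.
\end{remark}

Our construction gives no control over the concordance class of $K$, and we leave the following open.

\begin{question}
Can the knot in Theorem~\ref{thm:main} always be chosen to be smoothly slice?
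\end{question}

\end{document}
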